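\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tF}{{\widetilde F}}

\begin{document}

\title[Christophersen's problem for complete intersections]
{Christophersen's problem and the Tjurina number of zero-dimensional complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

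\begin{abstract}
Christophersen's problem asks whether the automorphism group of a local $\bC$-algebra of length $\ell$ has dimension at least $\ell-1$, with equality only for $\bC[t]/(t^\ell)$. For complete intersections this is the inequality $\tau\ge\mu$ between the Tjurina and the Milnor numbers. We solve the problem affirmatively for complete intersections of embedding dimension three, the first open case. For complete intersections of arbitrary embedding dimension we prove the weaker inequality $2\tau\ge\mu$.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number $\mu$ and the Tjurina number $\tau$ of an isolated complete intersection singularity have been compared by many authors, see, e.g., \cite{Gr, Liu, LS, PU}. In positive dimension one has $\tau\le\mu$ \cite{Gr, LS}. In dimension zero the opposite inequality is expected. The singularity is then given by a local algebra $A$ of finite length $\ell$, its Milnor number is $\ell-1$, and its Tjurina number is the dimension of the group ${\rm Aut}(A)$. Christophersen's problem asks whether $\dim{\rm Aut}(A)\ge\ell-1$ for all local algebras, with equality only for $\bC[t]/(t^\ell)$ (see \cite{DL}).

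In embedding dimension two a positive answer follows from a theorem of J.~Brian\c con \cite{Br}. For quasihomogeneous complete intersections the inequality follows from the existence of the Euler derivation. Monomial algebras were treated by R.~D\'{\i}az and A.~Liendo \cite{DL}. The inequality was asserted for all Gorenstein algebras in \cite{Al}, but Gorenstein counterexamples were recently found in \cite{Jets}. They are far from being complete intersections, and the question for complete intersections is left open there (\cite{Jets}, 14.3).

Here we solve the problem for complete intersections of embedding dimension three (Theorem~\ref{t:three}). For embedding dimension four and higher we do not solve it. What we prove in general is the inequality $2\tau\ge\mu$ (Theorem~\ref{t:half}). Its constant does not depend on the number of variables. It implies that the multiplicity of a stable map germ $(\bC^d,0)\to(\bC^d,0)$ is at most $2d+1$.

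We write $A$ as the section of a general curve $C$ by a function $f$. Then $\tau$ is the number of Jordan blocks of $f$ on the cokernel of the Jacobian matrix over $\cO_C$. Counting such blocks is also the method of Y.~Liu \cite{Liu} for hypersurfaces. We filter the cokernel by the orders on the branches of $C$ and express the result through a convex function attached to the curve. For space curves we estimate such a function by passing to Frobenius powers in positive characteristic, where it becomes the volume of a part of a cube. Volumes of this kind were used by K.~Watanabe and K.~Yoshida \cite{WY} to bound Hilbert--Kunz multiplicities, and by H.~Ma and H.~Zuo \cite{MZ} to bound $\mu/\tau$ for hypersurfaces.

\section{The general curve}\label{s:curve}

Let $\cO=\bC\{x_1,\dots,x_n\}$, let $\fm$ be its maximal ideal, and let $A=\cO/I$, $I=(f_1,\dots,f_n)$, be a complete intersection of finite length $\ell$. We take $n$ to be the embedding dimension, so that $I\subset\fm^2$. We may assume that the $f_i$ are polynomials. Let $M=(\partial f_i/\partial x_k)$ be the Jacobian matrix.

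\begin{definition}
The {\em Milnor number} of $A$ is $\mu=\ell-1$. The {\em Tjurina number} of $A$ is $\tau=\dim_\bC A^n/MA^n$.
\end{definition}

\begin{remark}
The kernel of $M$ on $A^n$ is ${\rm Der}_\bC(A)$, the Lie algebra of ${\rm Aut}(A)$. Therefore $\tau=\dim{\rm Aut}(A)$. For $n\le1$ one has $A\cong\bC[t]/(t^\ell)$ and $\tau=\mu$.
\end{remark}

From now on $n\ge2$. We put $f=f_n$, $z=x_n$, and $C=\{f_1=\dots=f_{n-1}=0\}$.

\begin{proposition}\label{p:curve}
After general linear changes of the equations and of the coordinates, the curve $C$ is reduced, $\det M$ vanishes identically on none of its branches, and the functions $x_i/z$ and the entries of $(f/z)M^{-1}$ are holomorphic on the normalization of $C$.
\end{proposition}

\begin{proof}
Let $Z\to(\bC^n,0)$ be a log resolution of $I\fm$ which is an isomorphism outside the origin, and let $D$ be its exceptional divisor. Consider the morphism $(f_1:\dots:f_n):Z\to\bP^{n-1}$. Its general fibre meets $D$ in finitely many points, at which $D$ is smooth and \'etale over $\bP^{n-1}$. We may assume that this holds over $(0:\dots:0:1)$. At each of these points there are coordinates $u_1,\dots,u_{n-1},t$ with
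$$u_i=f_i/f,\qquad f=t^a,\qquad \fm\cO_Z=(t^b).$$
The branches of $C$ are the images of the discs $\{u=0\}$. The map $(f_1,\dots,f_n)$ is \'etale for $t\ne0$. Hence $\det M\not\equiv0$ on each branch, and the complete intersection $C$ is reduced. The vector fields
$$f\frac{\partial}{\partial f_i}=\frac{\partial}{\partial u_i}\quad(i<n),\qquad
f\frac{\partial}{\partial f_n}=\frac ta\frac{\partial}{\partial t}-\sum u_i\frac{\partial}{\partial u_i}$$
preserve the ideal $(t^b)$. Thus the entries $f\,\partial x_k/\partial f_i$ of $fM^{-1}$ lie in $(t^b)$. A general linear function $z$ generates this ideal.
\end{proof}

Let $V=\bC[[z^{1/\nu}]]$, where $\nu$ is divisible by the multiplicities of all the branches, and let $v$ be the valuation with $v(z)=1$. The ring
$$R=V[[x_1,\dots,x_{n-1}]]/(f_1,\dots,f_{n-1})$$
is free over $V$. Its rank is the multiplicity $m\ge2^{n-1}$ of $C$. The Puiseux expansions of $C$ form a set $P\subset(zV)^{n-1}$ of $m$ points, and evaluation at these points embeds $R$ into $V^P$.

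For $a\in\bR^P$ and $S\subset P$ we write $a(S)=\sum_{p\in S}a_p$ and $|a|=a(P)$. We put $\one=(1,\dots,1)$. Let $M_0$ be the upper left block of $M$ of size $n-1$, and let $\partial=\det M_0$. We define $l,e,j\in\bQ^P$ by
$$l_p=v(f(p)),\qquad e_p=v(\partial(p)),\qquad j_p=v(\det M(p)).$$

\begin{proposition}\label{p:orders}
{\rm(i)} One has $|l|=\ell$ and $j=e+l-\one$.

{\rm(ii)} After general linear changes of $f_1,\dots,f_{n-1}$ and of $x_1,\dots,x_{n-1}$, the number $\sigma_p=v(M_{11}(p))$ satisfies $1\le\sigma_p\le l_p-1$, and all the entries of $M(p)$ are divisible by $z^{\sigma_p}$.
\end{proposition}

\begin{proof}
The length of $\cO_C/(f)$ is the sum of the orders of $f$ on the branches, which is $|l|$. The matrix $M(p)$ sends the column $(dp/dz,1)$ to $(0,\dots,0,df(p)/dz)$. Hence $\det M(p)=\partial(p)\,df(p)/dz$. This proves (i).

After a general change, $M_{11}(p)$ has the least valuation among the entries of $M_0(p)$ for every $p$. One has $\sigma_p\ge1$ because $I\subset\fm^2$. Since $dp/dz$ has entries in $V$, the first $n-1$ entries of the last column of $M(p)$ are divisible by $z^{\sigma_p}$. The first row of the identity $M\cdot(f/z)M^{-1}=f/z$ now gives $\sigma_p\le l_p-1$. Let $\omega$ be the row of the first $n-1$ partial derivatives of $f$. The last row of $M^{-1}$ is $(-\omega M_0^{-1},1)\,\partial/\det M$. By (i) and Proposition~\ref{p:curve}, the row $\omega M_0^{-1}$ has entries in $V$ at $p$. So $z^{\sigma_p}$ divides $\omega(p)$, and it also divides $M_{nn}(p)=df(p)/dz-\omega(p)\,dp/dz$.
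\end{proof}

\section{Lattices}\label{s:lattices}

In this section $k$ is any field, $V=k[[z^{1/\nu}]]$, and $K$ is the field of fractions of $V$. For a $V$-module $N$ of finite length we put $\lambda(N)=\frac1\nu\dim_kN$. This number is unchanged by extension of scalars to $k[[z^{1/\nu'}]]$ with $\nu\mid\nu'$. We make such extensions whenever a rational power of $z$ is needed.

A {\em lattice} in a finite dimensional $K$-vector space $U$ is a finitely generated $V$-submodule which spans $U$.

\begin{definition}
For lattices $F$ and $L$ in $U$ we put
$$h_F(L)=\lambda(F/F\cap L),\qquad [F:L]=h_F(L)-h_L(F).$$
We write $h(L)$ for $h_F(L)$ when $F$ is understood.
\end{definition}

The index $[F:L]$ is the valuation of the determinant of a linear map which sends $F$ onto $L$. If $\pi:U\to U'$ is a linear surjection, then $F/F\cap L$ surjects onto $\pi F/\pi F\cap\pi L$, and therefore
\begin{equation}\label{e:proj}
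h_F(L)\ge[\pi F:\pi L].
\end{equation}

Let $M$ be an automorphism of $U$ with $MF\subset F$, and let $N=F/MF$. Denote by $N_L$ the image of $F\cap L$ in $N$. The exact sequence
$$0\to F/F\cap M^{-1}L\stackrel{M}{\longrightarrow}F/F\cap L\to N/N_L\to0$$
gives
\begin{equation}\label{e:rho}
\lambda(N/N_L)=h(L)-h(M^{-1}L).
\end{equation}
In particular the right hand side does not decrease when $L$ is made smaller.

\begin{proposition}\label{p:four}
Let $g$ be an endomorphism of $F$ which commutes with $M$. For any lattices $L$ and $L'$ in $U$ one has
$$\lambda(N/gN)\ge h(ML')-h(L')-h(L)+h(M^{-1}L)-\theta,$$
where $\theta=\lambda((gL+ML')/ML')$.
\end{proposition}

\begin{proof}
The kernel and the cokernel of $g$ on $N$ have the same length. Hence $\lambda(N/gN)\ge\lambda(N_L)-\lambda(gN_L)$. The module $gN_L$ is contained in $N_{gL+ML'}$, and $\lambda(N_{gL+ML'})\le\lambda(N_{ML'})+\theta$. It remains to apply (\ref{e:rho}) to $L$ and to $ML'$.
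\end{proof}

\begin{definition}
Let $P$ be a finite set. A {\em Gorenstein order with different} $e\in\bQ^P$ is a $V$-subalgebra $R\subset V^P$ which is a self-dual lattice in $K^P$ for a bilinear form $\sum_p\xi_p\eta_p/\partial_p$ with $v(\partial_p)=e_p$.
\end{definition}

We recall the following theorem of J.~Tate (see \cite{SS}). If the ring $R=V[[x_1,\dots,x_s]]/(g_1,\dots,g_s)$ is finite and free over $V$, then ${\rm Hom}_V(R,V)$ is a free $R$-module of rank one, and the trace is the product of a generator with $\det(\partial g_i/\partial x_k)$. Thus the ring $R$ of Section~\ref{s:curve} is a Gorenstein order whose different is the vector $e$ defined there.

Let $R$ be a Gorenstein order. For $a\in\bQ^P$ put $L_a=\bigoplus_pz^{a_p}V$ and $h(a)=h_R(L_a)$. For $S\subset P$ let $R_S$ be the projection of $R$ to $V^S$, and let $\delta_S=\lambda(V^S/R_S)$.

\begin{proposition}\label{p:h}
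{\rm(i)} One has $h(a)=\max_{S\subset P}\,(a(S)-\delta_S)$. In particular $h$ extends to a convex piecewise linear function on $\bR^P$, and $h(a)=0$ if all $a_p\le0$.

{\rm(ii)} One has $\delta_P=|e|/2$ and $h(e-a)=h(a)-|a|+|e|/2$.
\end{proposition}

\begin{proof}
Let the columns of a matrix $G$ form a basis of $R$. The index $[V^P:R+L_a]$ is the least valuation of a maximal minor of the matrix $(G\mid{\rm diag}(z^{a_p}))$. Such a minor is, up to sign, the product of $z^{a(P\setminus S)}$ and a minor of $G$ with set of rows $S$. Therefore the index equals $\min_S(\delta_S+a(P\setminus S))$. Since $h(a)=[R+L_a:L_a]$, we get (i).

The lattice dual to $R\cap L_{e-a}$ is $R+L_a$. Hence
$$h(e-a)=\lambda((R+L_a)/R)=h(a)-[R:L_a]=h(a)-|a|+\delta_P.$$
Taking $a=0$ and $a=e$ we get $2\delta_P=|e|$.
\end{proof}

\begin{remark}\label{r:length}
Let $M$ be an $n\times n$ matrix over $R$ which is invertible over $K^P$. Then
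$$\lambda(R^n/MR^n)=\sum_pv(\det M(p)).$$
This follows from the Snake Lemma applied to the inclusion of $R$ into its normalization, as in the computation of the homological index of a 1-form on a curve in \cite{EGS}.
\end{remark}

\begin{proposition}\label{p:two}
Let $R$ be a Gorenstein order with different $e$, let $M$ be a $2\times2$ matrix over $R$ which is invertible over $K^P$, and let $N=R^2/MR^2$. If $g\in R$ and $gM^{-1}$ has entries in $V^P$, then $\lambda(gN)\le|e|$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{p:four} to $F=R^2$ and $L=L'=(L_{e/2})^2$. Here $\theta=0$. Since $[F:L]=0$, one has $h(ML)\ge[F:ML]=\lambda(N)$. Therefore $\lambda(N/gN)\ge\lambda(N)-4h(e/2)$. By convexity,
$$h(e/2)\le\tfrac12(h(0)+h(e))=|e|/4.\qedhere$$
\end{proof}

\begin{example}\label{ex}
For two smooth branches with contact of order $c$ one has $e=(c,c)$ and $h(a)=\max(0,a_1,a_2,a_1+a_2-c)$. Thus $h(e/2)=|e|/4$. The argument above would work for $3\times3$ matrices if one had $h(e/2)\le|e|/6$. The example shows why branches with high contact will be treated separately in Section~\ref{s:three}.
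\end{example}

\section{A linear bound}

\begin{theorem}\label{t:half}
For every zero-dimensional complete intersection over $\bC$ one has $2\tau\ge\mu$. More precisely, for $n\ge2$,
$$2\tau\ge\mu+m-1,$$
where $m\ge2^{n-1}$ is the multiplicity of the general curve.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$, and we use the notation of Section~\ref{s:curve}. Let $F=R^n$ and $N=F/MF$. Then $\lambda(N/fN)=\tau$, and so $\lambda(N/f^2N)\le2\tau$.

Let $a\in\bQ^P$ and $b=a+l+\one$. Put $L=(L_a)^n$ and $L'=(L_b)^n$. By Proposition~\ref{p:curve}, $f^2L\subset ML'$. Let $S$ and $S'$ be subsets at which the maxima in Proposition~\ref{p:h}(i) are attained for $a$ and for $b$ respectively. Applying (\ref{e:proj}) to the projections onto $(K^{S'})^n$ and $(K^S)^n$ we get
$$h(ML')\ge n\,h(b)+j(S'),\qquad h(M^{-1}L)\ge n\,h(a)-j(S).$$
Proposition~\ref{p:four} with $g=f^2$ now gives
\begin{equation}\label{e:slope}
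2\tau\ge j(S')-j(S).
\end{equation}

Consider the piecewise linear function
$$\varphi(t)=h(\one+tj)-h(tj-l).$$
Let $t$ be a rational point at which both terms are differentiable, and take $a=tj-l$. Then $\varphi'(t)=j(S')-j(S)$. By (\ref{e:slope}), $\varphi(1)-\varphi(0)\le2\tau$.

Since $P\subset(zV)^{n-1}$, the image of $R$ in $(V/zV)^P$ is the diagonal. Thus $h(\one)=1$ and $\varphi(0)=1$. By Propositions~\ref{p:orders}(i) and \ref{p:h}(ii),
$$\varphi(1)=h(e+l)-h(e-\one)=\ell-(1-m).$$
Therefore $2\tau\ge\ell+m-2$.
\end{proof}

\begin{remark}\label{r:stable}
By Mather's criterion \cite{Ma}, for a stable germ $(\bC^d,0)\to(\bC^d,0)$ with local algebra $A$ the cokernel of the Jacobian matrix on $A^d$ is spanned by the $d$ constant vectors. Thus $\tau\le d$, and the multiplicity $\ell$ of the germ is at most $2d+1$.
\end{remark}

\section{Embedding dimension three}\label{s:three}

Let $n=3$, and choose the equations and the coordinates as in Propositions~\ref{p:curve} and \ref{p:orders}.

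We first pass to positive characteristic. The Puiseux series $p\in P$ are algebraic. By Eisenstein's theorem, their coefficients and those of the $f_i$ lie in a finitely generated subring of $\bC$. In this ring we invert the leading coefficients of $f(p)$, $\partial(p)$, $\det M(p)$, $M_{11}(p)$ and of the non-zero coordinates of the differences $p-p'$. The numbers $\ell$, $\tau$ and $m=\dim\cO/(f_1,f_2,z)$ are determined, through Nakayama's lemma, by the ranks of finitely many finite matrices. We also invert minors which realize these ranks. Then we map the ring to an algebraically closed field $k$ of positive characteristic.

The numbers $\ell$, $\tau$, $m$, $l_p$, $e_p$, $j_p$, $\sigma_p$ do not change. The points of $P$ remain distinct, the matrices $(f/z)M^{-1}$ at these points still have entries in $V$, and the conclusions of Proposition~\ref{p:orders} still hold. So from now on
$$V=k[[z^{1/\nu}]],\qquad \cR=V[[x_1,x_2]],\qquad R=\cR/(f_1,f_2)\subset V^P.$$
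The valuation of a vector means the least valuation of its coordinates.

\begin{definition}
Two points $p,p'\in P$ belong to the same {\em cluster} if $v(p-p')>\sigma_p$.
\end{definition}

In this case $\sigma_{p'}=\sigma_p$, so the clusters form a partition of $P$. Let $Q$ be a cluster. Choose a point $p_Q\in Q$, put $\sigma=\sigma_Q=\sigma_{p_Q}$, and substitute
$$(x_1,x_2)=p_Q+z^\sigma(X,Y).$$
By Proposition~\ref{p:orders}(ii), $f_i=z^{2\sigma}g_i$ for $i=1,2$, where $g_i\in V[[X,Y]]$, $g_i(0,0)=0$, and $\partial g_1/\partial X$ is a unit. Hence $V[[X,Y]]=V[[g_1,Y]]$. Write
$$g_2\equiv z^\kappa\chi(Y)\pmod{g_1},$$
where $\kappa\ge0$ and $\chi\in V[[Y]]$ has non-zero image in $k[[Y]]$. We embed $V[[g_1,Y]]$ into the regular ring $T_Q=V[[u_1,Y]]$ by $g_1=z^\kappa u_1$. With $\epsilon_Q=2\sigma+\kappa$ one has in $T_Q$
$$f_1=z^{\epsilon_Q}u_1,\qquad f_2=z^{\epsilon_Q}u_2,\qquad u_2\equiv\chi(Y)\pmod{u_1}.$$
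Put $R_Q=T_Q/(u_1,u_2)=V[[Y]]/(\chi)$. By the Weierstrass preparation theorem this ring is finite and free over $V$. The zeros of $\chi$ correspond to the points of $Q$. The chain rule gives
\begin{equation}\label{e:diff}
\partial=z^{\epsilon_Q}\,\frac{\partial g_1}{\partial X}\,\chi'(Y)\quad\text{in }R_Q.
\end{equation}
So these zeros are simple, and $R_Q\subset V^Q$ is a Gorenstein order with different $(e_p-\epsilon_Q)_{p\in Q}$. We put
$$T=\prod_QT_Q,\quad R'=\prod_QR_Q,\quad \zeta=(z^{\epsilon_Q})_Q\in T,\quad E=\sum_Q\epsilon_Q\,\#Q.$$
Note that $\epsilon_Q\ge2\sigma_Q\ge2$. In $T_Q$ the entry $M_{11}$ is the product of $z^{\sigma_Q}$ and a unit, and it divides all the entries of $M$.

\begin{lemma}\label{l:cluster}
One has $f/z\in T$. The module $N'=R'^3/MR'^3$ satisfies
$$\lambda((f/z)N')\le|e|-E.$$
\end{lemma}

\begin{proof}
In $T_Q$ one has $f\equiv f(p_Q)$ modulo $z^{2\sigma_Q}$. Since $1\le\sigma_p\le l_p-1$, it follows that $f/z\in M_{11}T$. Row and column operations give
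$$N'\cong R'/(M_{11})\oplus R'^2/M'R'^2,$$
where $M'$ is the Schur complement of $M_{11}$. The first summand is annihilated by $f/z$. The matrix $M'^{-1}$ is a block of $M^{-1}$, so Proposition~\ref{p:two} applies to the second one. The sum of the components of the different of $R'$ is $|e|-E$.
\end{proof}

\begin{lemma}\label{l:w}
There exists $w\in\cR$ whose image in $T$ lies in $\zeta T$ and such that $w(p)=z^{\epsilon_Q}$ for all clusters $Q$ and all $p\in Q$.
\end{lemma}

\begin{proof}
Choose a $2\times2$ matrix $\Gamma(\xi,\eta)$ of power series over $V$ with
$$f_i(\xi)-f_i(\eta)=\sum_k\Gamma_{ik}(\xi,\eta)(\xi_k-\eta_k),\qquad i=1,2.$$
Then $\Gamma(\xi,\xi)=M_0(\xi)$. Its determinant $\Delta$ (the Bezoutian) satisfies $\Delta(p,p)=\partial(p)$ and $\Delta(p',p)=0$ for distinct $p,p'\in P$. By (\ref{e:diff}) and Tate's theorem, the formula
$${\rm Res}_Q(\phi)=\sum_{p\in Q}z^{\epsilon_Q}\phi(p)/\partial(p)$$
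defines a $V$-linear map $R_Q\to V$. Regarding $\Delta$ as an element of $\cR\otimes_VR_{Q'}$ for each cluster $Q'$, we put
$$w=\sum_{Q'}({\rm id}\otimes{\rm Res}_{Q'})(\Delta)\in\cR.$$
This element has the required values on $P$. It remains to show that, for all $Q$ and $Q'$, the image of $\Delta$ in $T_Q\otimes_VR_{Q'}$ is divisible by $z^{\epsilon_Q}$.

This ring is local and flat over $V$. Put $\rho=v(p_Q-p_{Q'})$ if $Q\ne Q'$, and $\rho=\sigma_Q$ if $Q=Q'$. In both cases $\rho\le\min(\sigma_Q,\sigma_{Q'})$. Hence $\xi\equiv\eta\equiv p_Q$ and $\Gamma\equiv M_0(p_Q)\equiv0$ modulo $z^\rho$. Moreover $f_i(\eta)=0$ and $f_i(\xi)=z^{\epsilon_Q}u_i$. By Cramer's rule, the vector $\Delta\cdot z^{-\rho}(\xi-\eta)$ is divisible by $z^{\epsilon_Q}$.

If $Q\ne Q'$, one coordinate of $z^{-\rho}(\xi-\eta)$ is a unit. If $Q=Q'$, the second coordinate is $Y\otimes1-1\otimes Y$. It is not a zero divisor modulo the maximal ideal of $V$, and hence not modulo $z^{\epsilon_Q}$. In both cases $z^{\epsilon_Q}$ divides $\Delta$.
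\end{proof}

Now let $r$ be a power of the characteristic and let $q=r^2$. We put
$$F=\cR/(f_1^q,f_2^q),\qquad \tF=T/(u_1^q,u_2^q),\qquad U=\tF\otimes_VK.$$
Below, $\alpha=(\alpha_1,\alpha_2)$ runs through $\{0,\dots,q-1\}^2$, and $|\alpha|=\alpha_1+\alpha_2$. Filter $F$ and $\tF$ by the powers of the ideals $(f_1,f_2)$ and $(u_1,u_2)$ respectively. The associated graded modules are
$$\bigoplus_\alpha R\,f_1^{\alpha_1}f_2^{\alpha_2}\qquad\text{and}\qquad\bigoplus_\alpha R'\,u_1^{\alpha_1}u_2^{\alpha_2}.$$
On the summand with index $\alpha$, the natural map $F\to\tF$ induces the inclusion $R\subset R'$ multiplied by $\zeta^{|\alpha|}$. Therefore $F\subset\tF$ are lattices in $U$. We write $h$ for $h_F$ and for $h_{F^3}$.

Let $t_+=\max(t,0)$. For $0\le t\le2$ we put
$$B(t)=\int_0^1\!\!\int_0^1(t-s_1-s_2)_+\,ds_1ds_2=\frac{t^3-2(t-1)_+^3}{6}.$$

\begin{lemma}\label{l:volume}
Let $\frac12\le t\le1$, $i=\lfloor tq\rfloor$ and $\Lambda=\zeta^i\tF$. As $q\to\infty$, one has up to terms $o(q^3)$:
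\begin{align*}
\text{\rm(i)}\quad&[F:z^q\Lambda]=q^3\big(E(t-1)+m\big);\\
\text{\rm(ii)}\quad&h(M_{11}^{-q}\Lambda)\ge q^3E\,B(t-\tfrac12);\\
\text{\rm(iii)}\quad&h(\Lambda)\le q^3E\,B(t);\\
\text{\rm(iv)}\quad&h(z^q\Lambda)-h(\Lambda)\le2q^3m\big(B(t+\tfrac12)-B(t)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\gamma=(\gamma_Q)$ be a collection of non-zero elements of $K$. Put $\|\gamma\|=\sum_Qv(\gamma_Q)\,\#Q$ and $\delta=\lambda(R'/R)$. Let $\pi_s$ be the projection of $U$ onto $U/(u_1,u_2)^sU$. The description of the graded modules gives
$$[\pi_sF:\pi_s(\gamma\tF)]=\sum_{|\alp|<s}\big(\|\gamma\|-E|\alpha|-\delta\big).$$
For $s=2q$ and $\gamma=z^q\zeta^i$ this is (i). Taking the maximum over $s$ and using (\ref{e:proj}) we get
\begin{equation}\label{e:lower}
h(\gamma\tF)\ge\sum_\alpha\big(\|\gamma\|-E|\alpha|-\delta\big)_+.
\end{equation}
Since $\sigma_Q\le\epsilon_Q/2$, the lattice $M_{11}^{-q}\Lambda$ has the form $\gamma\tF$ with $\|\gamma\|\ge(i-q/2)E$. This implies (ii).

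Let $w$ be as in Lemma~\ref{l:w}, and let $\fa=(f_1,f_2,w)\subset\cR$. Then $\lambda(\cR/\fa)=\lambda(R/wR)=E$. In particular $f_1,f_2,w$ is a regular sequence. Since $\fa T\subset\zeta T$, for each integer $s\ge0$ one has
\begin{equation}\label{e:upper}
h(\zeta^s\tF)\le\lambda(F/\fa^sF)=E\sum_\alpha(s-|\alpha|)_+.
\end{equation}
This implies (iii).

To prove (iv), let $1\le c\le r$ and $s_c=i+\lceil cr/2\rceil$. Since $\epsilon_Q\ge2$, one has $\zeta^{s_c}\tF\subset z^{cr}\Lambda$. Using (\ref{e:rho}) for the multiplication by $z^r$, and then (\ref{e:lower}) and (\ref{e:upper}), we get
\begin{align*}
h(z^{cr}\Lambda)-h(z^{(c-1)r}\Lambda)&\le h(\zeta^{s_c}\tF)-h(z^{-r}\zeta^{s_c}\tF)\\
&\le(rm+\delta)\,\#\{\alpha:|\alpha|<s_c\}.
\end{align*}
The sum of the right hand sides over $c$, divided by $q^3$, tends to
$$m\int_0^1B'(t+s/2)\,ds=2m\big(B(t+\tfrac12)-B(t)\big).\qedhere$$
\end{proof}

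\begin{theorem}\label{t:three}
Let $A$ be a local complete intersection over $\bC$ of finite length $\ell$ and of embedding dimension $n\le3$. Then
$$\dim{\rm Aut}(A)\ge\ell-1,$$
and equality holds if and only if $A\cong\bC[t]/(t^\ell)$. If $n=3$, then $\dim{\rm Aut}(A)\ge\ell+1$.
\end{theorem}

\begin{proof}
The case $n\le1$ is clear. The case $n=2$ is known, and we recall the argument. By \cite{Br}, the ideals of colength $\ell$ in $\bC\{x_1,x_2\}$ form an irreducible variety of dimension $\ell-1$, in which the ideals with quotient $\bC[t]/(t^\ell)$ form a dense open subset. The surjections $\bC\{x_1,x_2\}\to A$ form a variety of dimension $2(\ell-1)$, on which ${\rm Aut}(A)$ acts freely. So the ideals with quotient isomorphic to $A$ form a set of dimension $2(\ell-1)-\tau$. This dimension is at most $\ell-2$, and hence $\tau\ge\ell$.

Let $n=3$. Denote by $M^{[q]}$ the matrix of the $q$-th powers of the entries of $M$. We apply Proposition~\ref{p:four} to the lattice $F^3$, the operator $M^{[q]}$, and
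$$g=f^q,\qquad L=\Lambda^3,\qquad L'=z^qL.$$
The rings $\cR$ and $T_Q$ are power series rings in three variables over $k$. Therefore base change by the $q$-th power map is exact on their modules and multiplies lengths by $q^3$. This has three consequences.

First, the left hand side in Proposition~\ref{p:four} equals $q^3\tau$. Second, by Lemma~\ref{l:cluster},
$$\theta=\lambda\big((f/z)^q(\tF^3/M^{[q]}\tF^3)\big)=q^3\lambda((f/z)N')\le q^3(|e|-E).$$
Third, $[L':M^{[q]}L']=q^3\lambda(N')=q^3|j|$ by Remark~\ref{r:length}, and so
$$h(M^{[q]}L')\ge3\,[F:z^q\Lambda]+q^3|j|.$$
Finally, $h((M^{[q]})^{-1}L)$ is the length of the image of $M^{[q]}F^3$ in $(U/\Lambda)^3$. The projection of this image to the first factor contains the image of $M_{11}^qF$. Hence
$$h((M^{[q]})^{-1}L)\ge h(M_{11}^{-q}\Lambda).$$

We substitute the estimates of Lemma~\ref{l:volume}, divide by $q^3$, and let $q$ tend to infinity. We get
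\begin{align*}
\tau\ge{}&3E(t-1)+3m+|j|-6E\,B(t)-6m\big(B(t+\tfrac12)-B(t)\big)\\
&+E\,B(t-\tfrac12)-(|e|-E).
\end{align*}
Since $|j|=|e|+\ell-m$, this means that
$$\tau-\ell\ge E\big(3t-2-6B(t)+B(t-\tfrac12)\big)+m\big(2+6B(t)-6B(t+\tfrac12)\big).$$
Take $t=15/16$. Then
$$6B(t-\tfrac12)=\frac{343}{4096},\qquad 6B(t)=\frac{3375}{4096},\qquad 6B(t+\tfrac12)=\frac{11481}{4096}.$$
Therefore
$$\tau-\ell\ge\frac{61}{24576}\,E+\frac{43}{2048}\,m>0.\qedhere$$
\end{proof}

\begin{remark}
As in Remark~\ref{r:stable}, it follows that a stable germ $(\bC^d,0)\to(\bC^d,0)$ of corank three has multiplicity at most $d-1$.
\end{remark}

\begin{remark}
For $n\ge4$ the inequality $\tau\ge\mu$ remains open. The proof above uses $n=3$ in the final numerical estimate and in the construction of the rings $R_Q$, where each cluster is cut out by one equation in one variable.
\end{remark}

\end{document}
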